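\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ps}{\mathbf{P}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Cons}[Lem]{Construction}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title{Kloosterman's elliptic $K3$ surface of rank 15 by 2-descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kloosterman's theorem that the geometric Mordell-Weil rank of $y^2=x^3+2(t^8+14t^4+1)x+4t^2(t^8+6t^4+1)$ equals 15. Point counting and the Artin-Tate formula are replaced by a 2-descent, which comes down to three quadratic non-residues modulo 31 and can be checked by hand.
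\end{abstract}
\maketitle

\section{Introduction}

In characteristic zero, the sections of an elliptic $K3$ surface form a group of rank at most 18. Cox \cite{Cox} showed by transcendental means that all ranks from 0 to 18 occur over $\C$. Kuwata \cite{Kuw} wrote down equations over $\Q$ for each of these geometric ranks other than 15, and Kloosterman \cite{Klo} supplied the missing example. This note contains a new proof of his result.

\begin{Thm}[Kloosterman]\label{main}
The elliptic surface over $\Qbar$ defined by
\[ y^2=x^3+2(t^8+14t^4+1)x+4t^2(t^8+6t^4+1) \]
is a $K3$ surface of Mordell-Weil rank $15$.
\end{Thm}

The other theorem of \cite{Klo} concerns a family containing this surface. We obtain it as a consequence, with the genericity conditions made explicit.

\begin{Thm}[Kloosterman]\label{family}
Let $a,b,c$ be elements of an algebraically closed field $K$ of characteristic not $2$ or $3$, such that
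\[ D=abc\,(a-b)(c^2+1)\bigl(4(a+c)^3+27a\bigr)\bigl(4(b+c)^3+27b\bigr)\neq 0. \]
Put
\begin{align*}
A&=4a^3b^3\bigl((b-a)c\,(t^8+1)+(2ac+2bc+4ab)t^4\bigr),\\
B&=16a^5b^5t^2\bigl((b-a)(t^8+1)+2(a+b)t^4\bigr).
\end{align*}
Then $y^2=x^3+Ax+B$ is an elliptic $K3$ surface, it has $24$ singular fibers, all of type $I_1$, and its Mordell-Weil rank is at least $15$. If $K=\C$ and $a,b,c$ are algebraically independent over $\Q$, then the rank equals $15$.
\end{Thm}

The difficulty in Theorem~\ref{main} is the upper bound. In \cite{Klo} it is obtained by van Luijk's method \cite{vL}. One counts points on an auxiliary $K3$ surface over fields with $17$, $17^2$, $19$ and $19^2$ elements, reconstructs two characteristic polynomials of Frobenius on \'etale cohomology, and compares two N\'eron-Severi discriminants through the Artin-Tate formula. Elsenhans and Jahnel \cite{EJ} have since found a variant of van Luijk's method that needs point counts at one prime only. Top and De Zeeuw \cite{TdZ} gave a more direct treatment of Kloosterman's construction for parameters satisfying certain congruences. Kumar and Kuwata \cite{KK} obtained other surfaces of rank 15 from Jacobians of genus 2 curves whose endomorphisms can be determined.

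Our proof needs no zeta functions and no case of the Tate conjecture. In Section~\ref{cons} we map the surface of Theorem~\ref{main} onto an elliptic $K3$ surface
\[ y^2=x(x-f(z))(x-g(z)), \]
where $f$ and $g$ are cubic polynomials. It then suffices to show that this fibration has rank $0$. The surface is the quadratic twist occurring in Kloosterman's construction, but the fibration is a different one, and all its points of order 2 are rational.

A 2-descent over $\Qbar(z)$ is too weak to prove that the rank is $0$, because all constants are squares. However, we show in Section~\ref{method} that a positive rank would give a section whose $x$-coordinate is defined over the splitting field $L$ of $fg$. This forces certain expressions in the roots of $fg$ to be squares in $L$. In Section~\ref{proofs} we reduce these expressions modulo a prime above $31$ and find that they are not.

Two of the ideas used here are borrowed. Passing to another $K3$ surface by a theorem of Inose is Kuwata's technique \cite{Kuw}, and is also pointed out in \cite{Klo}. Shrinking the field of constants by means of the Galois action modulo 2 goes back to the work of Cassels, Ellison and Pfister \cite{CEP} and Christie \cite{Chr} on sums of squares; see also \cite{Mah}.

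\section{Definitions and notation}\label{prel}

Throughout, $K$ is an algebraically closed field of characteristic not 2 or 3. Elliptic surfaces are smooth, projective, relatively minimal over $\Ps^1$, and have a zero section. For such a surface $X$ we write $MW(X)$ for the group of sections and $\rho(X)$ for the Picard number.

A Weierstrass equation with coefficients $a_i\in K[t]$ of degree at most $2i$ is extended over $t=\infty$ by using the coefficients $s^{2i}a_i(1/s)$, where $s=1/t$. If the resulting model is minimal at every point of $\Ps^1$, in particular if it is smooth, then the associated elliptic surface is a $K3$ surface. We refer to \cite{SS} for this and for Kodaira's fiber types.

The proof of Theorem~\ref{main} uses three classical results.

\begin{Thm}[{Shioda-Tate \cite[Theorem 1.3 and Corollary 5.3]{Shi}}]\label{ST}
If an elliptic surface $X$ has a singular fiber, then $MW(X)$ is finitely generated and
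\[ \rho(X)=2+\rank MW(X)+\sum_{v\in\Ps^1}(m_v-1), \]
where $m_v$ is the number of components of the fiber over $v$.
\end{Thm}

\begin{Thm}[{Inose \cite[Corollary 1.2]{Ino}}]\label{inose}
In characteristic $0$, two $K3$ surfaces related by a dominant rational map have the same Picard number.
\end{Thm}

\begin{Thm}[The 2-descent map]\label{desc}
Let $E: y^2=x(x-f)(x-g)$ be an elliptic curve over a field $F$ of characteristic $0$. There is a homomorphism $\delta: E(F)\to (F^*/F^{*2})^2$ with kernel $2E(F)$, given by $\delta(x,y)=(x-f,\,x-g)$ for $x\neq f,g$, and by
\[ \delta(f,0)=(f(f-g),\,f-g),\qquad \delta(g,0)=(g-f,\,g(g-f)). \]
\end{Thm}

See \cite[Proposition X.1.4]{Sil}; this part of the proposition does not use that the ground field is a number field.

\section{Construction}\label{cons}

\begin{Cons}
Call a pair of monic cubics $f,g\in K[z]$ \emph{admissible} if $f-g$ has degree one and $fg(f-g)$ has seven distinct zeros. For such a pair, define elliptic surfaces $X_{f,g}$ over the $t$-line and $S_{f,g}$ over the $z$-line by
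\begin{align}
X_{f,g}:&\quad w^2=\frac{f+g}{2}+u\,\frac{f-g}{4},\qquad\text{where } u=t^4+t^{-4},\label{eqX}\\
S_{f,g}:&\quad y^2=x(x-f)(x-g).\notag
\end{align}
\end{Cons}

\begin{Prop}\label{reduce}
The surface $X_{f,g}$ is a $K3$ surface with a smooth Weierstrass model, so that its fibers are irreducible and $\rho(X_{f,g})=2+\rank MW(X_{f,g})$. In characteristic $0$ we have
\[ \rank MW(X_{f,g})=15+\rank MW(S_{f,g}). \]
\end{Prop}

\begin{proof}
In the coordinates $(Z,W)=(t^2z,t^3w)$, equation \eqref{eqX} is a Weierstrass equation with $\deg a_i\leq 2i$. Its fibers over $t=0$ and $t=\infty$ have the form $W^2=Z^3+dZ$ with $d\neq 0$, hence are smooth. At a singular point of the surface with $t\neq0,\infty$, the coordinate $z$ would be a multiple zero of the right hand side of \eqref{eqX}, and $u'(t)\,(f-g)(z)=0$. If $(f-g)(z)=0$, then $z$ is a common zero of $f$ and $g$. If $u'(t)=0$, then $u=\pm2$ and $z$ is a multiple zero of $f$ or of $g$. Admissibility excludes both cases, which proves the first assertion.

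The surface $S_{f,g}$ has discriminant $16f^2g^2(f-g)^2$. At each of its seven zeros exactly two of $0,f,g$ coincide, so the fiber is of type $I_2$. Near $s=1/z=0$ the equation is the quadratic twist by $s$ of $y^2=x(x-f^*)(x-g^*)$, where $f^*=s^3f(1/s)$ and $g^*=s^3g(1/s)$. Since $f^*(0)=g^*(0)=1$ and $f^*-g^*$ has a double zero at $s=0$, the fiber of $S_{f,g}$ at infinity is of type $I_4^*$, with nine components. Hence $S_{f,g}$ is a $K3$ surface, and
\[ \rho(S_{f,g})=2+7+8+\rank MW(S_{f,g}). \]

Finally, on $X_{f,g}$ we have
\[ w^2-f=(u-2)\frac{f-g}{4},\qquad w^2-g=(u+2)\frac{f-g}{4},\qquad u^2-4=(t^4-t^{-4})^2. \]
Therefore $x=w^2$, $y=w(t^4-t^{-4})(f-g)/4$ defines a rational map $X_{f,g}\dashrightarrow S_{f,g}$. It is dominant because $z$ and $x$ determine $u$, and so determine $t$ and $w$ up to finitely many choices. Now apply Theorem~\ref{inose}.
\end{proof}

\section{A method for bounding the Mordell-Weil rank}\label{method}

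In this section $f,g\in\Q[z]$ is an admissible pair with $f-g$ a constant multiple of $z$. Let $L\subset\Qbar$ be the splitting field of $fg$, and let $M$ be the group of $\Qbar(z)$-rational points of $y^2=x(x-f)(x-g)$. We use the map $\delta$ of Theorem~\ref{desc} with $F=\Qbar(z)$. As constants are squares in $F$,
\begin{equation}\label{torsion}
\delta(0,0)=(f,g),\qquad \delta(f,0)=(fz,z),\qquad \delta(g,0)=(z,gz).
\end{equation}

\begin{Lem}\label{shape}
For each $P\in M$ there are monic divisors $f_1$ of $f$ and $g_1$ of $g$ in $L[z]$, and $e\in\{0,1\}$, such that $\delta(P)=(f_1z^e,\,g_1z^e)$.
\end{Lem}

\begin{proof}
By \eqref{torsion} we may assume that $P=(x,y)$ with $y\neq0$. At any $z_0\in\Qbar$, either none or exactly two of the functions $x$, $x-f$, $x-g$ have odd order, because their product is a square. At a pole of $x$ the three orders are equal, hence even. So if two of the functions have odd order, then both vanish at $z_0$, and so does their difference. For the pair $x,x-f$ this means $f(z_0)=0$; for the pair $x,x-g$ it means $g(z_0)=0$; and for the pair $x-f,x-g$ it means $z_0=0$.
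\end{proof}

The next lemma is the device of \cite{CEP,Chr}. It rests on Minkowski's observation about integer matrices of finite order that are congruent to the identity modulo 2.

\begin{Lem}\label{eigen}
If $M$ is infinite, then there is a point $(x,y)\in M$ outside $2M+M_{\tor}$ with $x\in L(z)$.
\end{Lem}

\begin{proof}
The group $\Gamma=\Gal(\Qbar/L)$ acts on the finitely generated group $M$ through a finite quotient. By Lemma~\ref{shape} it fixes the image of $\delta$, so it acts trivially on $M/2M$.

Let $\zeta$ be an eigenvalue of some $\sigma\in\Gamma$ on the lattice $\Lambda=M/M_{\tor}$. Then $\zeta$ is a root of unity, and $(\zeta-1)/2$ is an algebraic integer because $(\sigma-1)/2$ preserves $\Lambda$. If $\zeta\neq\pm1$, this algebraic integer is nonzero and all its conjugates have absolute value less than $1$, which is impossible. Thus $\sigma^2=1$ on $\Lambda$ for every $\sigma$. It follows that $\Gamma$ acts by commuting involutions, and these have a common eigenvector in $\Lambda\otimes\Q$. Scale it to a primitive vector of $\Lambda$ and lift it to $P_0\in M$.

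For every $\sigma$, one of the points $\sigma P_0\mp P_0$ lies in $M_{\tor}\cap 2M=2M_{\tor}$. By \eqref{torsion} no point of order 2 lies in $2M$, so $2M_{\tor}$ has odd order $n$. Then $P=nP_0$ lies outside $2M+M_{\tor}$ and satisfies $\sigma P=\pm P$ for all $\sigma\in\Gamma$. Hence $\Gamma$ fixes its $x$-coordinate.
\end{proof}

For such a point, the usual local conditions at the fibers of type $I_2$ become conditions in the number field $L$.

\begin{Lem}\label{local}
Let $P=(x,y)\in M$ with $y\neq 0$ and $x\in L(z)$, and write $\delta(P)=(f_1z^e,g_1z^e)$ as in Lemma~\ref{shape}.
\begin{enumerate}
\item If $\alpha,\alpha'$ are zeros of $f/f_1$, then $g_1(\alpha)g_1(\alpha')(\alpha\alpha')^e$ is a square in $L$.
\item If $\beta,\beta'$ are zeros of $g/g_1$, then $f_1(\beta)f_1(\beta')(\beta\beta')^e$ is a square in $L$.
\end{enumerate}
\end{Lem}

\begin{proof}
By symmetry it suffices to prove (1). Since $(1-f/x)(x-g)=(y/x)^2$, the function
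\[ \varphi=(1-f/x)\,g_1z^e\in L(z) \]
is a square in $\Qbar(z)$. Hence $\varphi=\lambda\psi^2$ with $\lambda\in L^*$ and $\psi\in L(z)$.

We claim that $x$ does not vanish at $\alpha$. Suppose it does. Then $x-g$ has order $0$ at $\alpha$, and $x-f$ vanishes there to an even order because $f_1(\alpha)\alpha^e\neq0$. So $x$ also vanishes to an even order, and $f=x-(x-f)$ has a multiple zero, a contradiction.

Thus $f/x$ vanishes at $\alpha$, and $g_1(\alpha)\alpha^e=\varphi(\alpha)=\lambda\psi(\alpha)^2$. Multiply this by the same identity for $\alpha'$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{family}}\label{proofs}

The substitution $x=2t^2(z-1)$, $y=\sqrt8\,t^3w$ turns the equation of Theorem~\ref{main} into
\[ w^2=z^3-3z^2+10z-5+\tfrac12uz. \]
So the surface in question is $X_{f,g}$, with
\[ f=z^3-3z^2+11z-5,\qquad g=z^3-3z^2+9z-5. \]
Neither cubic vanishes at $\pm1$ or $\pm5$, so both are irreducible over $\Q$. As $f-g=2z$, the pair is admissible. From $f(z+1)=z^3+8z+4$ and $g(z+1)=z^3+6z+2$ we read off the discriminants $-2^4\cdot5\cdot31$ and $-2^2\cdot3^5$. Moreover,
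\begin{equation}\label{mod31}
f\equiv(z-8)^2(z-18),\qquad g\equiv(z-20)(z-21)(z-24)\pmod{31}.
\end{equation}
Let $\mathcal{O}_L$ be the ring of integers of the splitting field $L$ of $fg$.

\begin{Lem}\label{prime}
For any zero $\alpha$ of $f$ and any zero $\beta$ of $g$, there is a ring homomorphism $\mathcal{O}_L\to\F_{31}$ with $\alpha\mapsto8$ and $\beta\mapsto20$.
\end{Lem}

\begin{proof}
By \eqref{mod31} and Hensel's lemma, $g$ splits over $\Q_{31}$ and $f$ has a zero in $\Q_{31}$. Adjoining a square root of the discriminant of $f$, we see that $L$ embeds in $\Q_{31}(\sqrt{-155})$. This quadratic extension is ramified, so its residue field is $\F_{31}$. We obtain a homomorphism $\mathcal{O}_L\to\F_{31}$, which sends some zero of $f$ to $8$ and some zero of $g$ to $20$.

The quotient of the two discriminants is not a square, so $f$ and $g$ define non-isomorphic cubic fields. Hence $g$ is irreducible over $\Q(\alpha)$, and $\Gal(L/\Q)$ is transitive on the nine pairs $(\alpha,\beta)$. Compose with a suitable automorphism of $L$.
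\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{reduce} we must show that $M$ is finite. Suppose it is not. Take $P$ as in Lemma~\ref{eigen}, and write $\delta(P)=(f_1z^e,g_1z^e)$. Adding a point of order 2 preserves both properties in that lemma. By \eqref{torsion}, adding $(f,0)$ replaces $f_1$ by $f/f_1$ and leaves $g_1$ unchanged, and similarly for $(g,0)$. So we may assume that
\[ f_1\in\{1,\,z-\alpha\},\qquad g_1\in\{1,\,z-\beta\} \]
for some zeros $\alpha$ of $f$ and $\beta$ of $g$.

Apply the homomorphism of Lemma~\ref{prime}. By \eqref{mod31} we can label the remaining zeros so that
\[ (\alpha,\alpha',\alpha'')\mapsto(8,8,18),\qquad(\beta,\beta',\beta'')\mapsto(20,21,24). \]
The squares provided by Lemma~\ref{local} are algebraic integers, so they map to squares in $\F_{31}$. Recall that $-1$ is not a square in $\F_{31}$.

First apply Lemma~\ref{local}(1) to $\alpha',\alpha''$. Since $8\cdot18=12^2$ and
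\[ (8-20)(18-20)\equiv-10^2 \pmod{31}, \]
we cannot have $g_1=z-\beta$. Hence $g_1=1$, and Lemma~\ref{local}(2) applies to any two zeros of $g$.

Next take $\beta,\beta'$. Since $(20-8)(21-8)\equiv1$, the product $f_1(\beta)f_1(\beta')$ maps to $1$ for both choices of $f_1$. As
\[ 20\cdot21\equiv-13^2\pmod{31}, \]
we get $e=0$.

Finally take $\beta,\beta''$. As
\[ (20-8)(24-8)\equiv-5^2\pmod{31}, \]
we get $f_1=1$.

Thus $\delta(P)$ is trivial and $P\in2M$, contrary to the choice of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
Put $m=\bigl((b-a)u+2(a+b)\bigr)/(4ab)$. Then $A=(2abt)^4(cm+1)$ and $B=(2abt)^6m$, so the surface is
\begin{equation}\label{eqm}
w^2=z^3+(cm+1)z+m.
\end{equation}
This is $X_{f,g}$ for $f=z^3+z+(cz+1)/a$ and $g=z^3+z+(cz+1)/b$. The pair is admissible because $D\neq0$. By Proposition~\ref{reduce} we have a $K3$ surface with irreducible fibers, and we saw that those over $t=0,\infty$ are smooth. No fiber is cuspidal, since $cm+1$ and $m$ have no common zero. As the Euler number is 24, there are 24 singular fibers, all of type $I_1$.

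The Weierstrass models form a smooth projective family over $\Spec\Z[a,b,c,1/(6D)]$, where now $a,b,c$ are indeterminates. In a smooth proper family the geometric Picard number cannot decrease under specialization \cite[Proposition 3.6]{MP}. The geometric generic member has $\rho\geq17$ by Proposition~\ref{reduce}. It has $\rho\leq 17$ because the member with $(a,b,c)=(2,4,2)$ over $\Qbar$ is, after rescaling $x$ and $y$, the surface of Theorem~\ref{main}. Hence every member has $\rho\geq17$, with equality when $a,b,c$ are algebraically independent over $\Q$. The Mordell-Weil rank is $\rho-2$.
\end{proof}

\begin{Rem}
A reader comparing equations should note a sign. The auxiliary surface printed in Section~5 of the arXiv version of \cite{Klo} is the quadratic twist of \eqref{eqm} at $m=1/2$ and $m=1/4$ with $c=-2$, whereas the equation of Theorem~\ref{main} corresponds to $c=2$. The proof above works directly with the equation of Theorem~\ref{main}.
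\end{Rem}

\begin{thebibliography}{99}

\bibitem{CEP} J.~W.~S. Cassels, W.~J. Ellison and A.~Pfister, \emph{On sums of squares and on elliptic curves over function fields}, J. Number Theory \textbf{3} (1971), 125--149.

\bibitem{Chr} M.~R. Christie, \emph{Positive definite rational functions of two variables which are not the sum of three squares}, J. Number Theory \textbf{8} (1976), 224--232.

\bibitem{Cox} D.~A. Cox, \emph{Mordell-Weil groups of elliptic curves over $\C(t)$ with $p_g=0$ or $1$}, Duke Math. J. \textbf{49} (1982), 677--689.

\bibitem{EJ} A.-S. Elsenhans and J.~Jahnel, \emph{The Picard group of a $K3$ surface and its reduction modulo $p$}, Algebra Number Theory \textbf{5} (2011), 1027--1040.

\bibitem{Ino} H.~Inose, \emph{On certain Kummer surfaces which can be realized as non-singular quartic surfaces in $\Ps^3$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976), 545--560.

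\bibitem{Klo} R.~Kloosterman, \emph{Elliptic $K3$ surfaces with geometric Mordell-Weil rank 15}, Canad. Math. Bull. \textbf{50} (2007), 215--226; arXiv:math/0502439.

\bibitem{KK} A.~Kumar and M.~Kuwata, \emph{Inose's construction and elliptic $K3$ surfaces with Mordell-Weil rank 15 revisited}, Contemp. Math. \textbf{703} (2018), 131--141; arXiv:1604.00738.

\bibitem{Kuw} M.~Kuwata, \emph{Elliptic $K3$ surfaces with given Mordell-Weil rank}, Comment. Math. Univ. St. Paul. \textbf{49} (2000), 91--100.

\bibitem{vL} R.~van Luijk, \emph{$K3$ surfaces with Picard number one and infinitely many rational points}, Algebra Number Theory \textbf{1} (2007), 1--15.

\bibitem{Mah} V.~Mah\'e, \emph{Using hyperelliptic curves to find positive polynomials that are not sum of three squares in $\mathbf{R}(x,y)$}, arXiv:math/0703722.

\bibitem{MP} D.~Maulik and B.~Poonen, \emph{N\'eron-Severi groups under specialization}, Duke Math. J. \textbf{161} (2012), 2167--2206.

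\bibitem{SS} M.~Sch\"utt and T.~Shioda, \emph{Elliptic surfaces}, Adv. Stud. Pure Math. \textbf{60} (2010), 51--160.

\bibitem{Shi} T.~Shioda, \emph{On the Mordell-Weil lattices}, Comment. Math. Univ. St. Paul. \textbf{39} (1990), 211--240.

\bibitem{Sil} J.~H. Silverman, \emph{The arithmetic of elliptic curves}, Graduate Texts in Mathematics 106, Springer, 1986.

\bibitem{TdZ} J.~Top and F.~De Zeeuw, \emph{Explicit elliptic $K3$ surfaces with rank 15}, Rocky Mountain J. Math. \textbf{39} (2009), 1689--1697.

\end{thebibliography}

\end{document}
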